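\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\eb{\varepsilon}
\def\R{\mathbb{R}}
\def\Dt{\partial_t}
\def\divv{\operatorname{div}}
\def\dist{\operatorname{dist}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Hyperbolic Navier-Stokes equations with rough data]{The hyperbolic 2D Navier-Stokes equations in a bounded domain: rough data of critical size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The 2D Navier-Stokes system with an inertial term $\eb\Dt^2u$ is studied in a bounded smooth domain with no-slip boundary conditions. Global well-posedness and dissipativity are proved in $H^s\times H^{s-1}$ for all $1/2<s\le1$, and for strong solutions. The initial data are only required to satisfy an explicit scale invariant condition, which allows the $H^s$-norm to be of order $\eb^{-s/2}$ and does not restrict the higher norms. The dissipative estimate is shown to fail beyond this order. The proof is based on a null form estimate for Stokes waves and on a logarithmically weighted energy.
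\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s1}
Hyperbolic approximations of the Navier-Stokes system give the viscous stress a small relaxation time $\eb>0$. The simplest of them reads
\begin{equation}\label{HNS}
\eb\Dt^2u+\Dt u+(u,\nabla)u+\nabla p=\Delta u+g,\qquad\divv u=0.
\end{equation}
It comes from a relaxation scheme for the Euler equations \cite{BNP} and is also used for designing explicit numerical methods, see the discussion in \cite{IRZ}. Related quasilinear and two-parameter models are treated in \cite{HRZ,RS,Sch}.

In the absence of boundaries, the global solvability of the 2D problem for small $\eb$ was proved by Brenier, Natalini and Puel \cite{BNP} for data in $H^2\times H^1$ on the torus. Paicu and Raugel \cite{PR} reached the energy space $H^1\times L^2$ on the plane by means of Strichartz estimates. Hachicha \cite{Hach} gave an energy proof in $H^{1+\delta}\times H^\delta$, for data whose norms may grow as negative powers of $\eb$.

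The closest work to ours is that of Ilyin, Rykov and Zelik \cite{IRZ}, which is the only global result for large data with no-slip boundary conditions known to us. They consider strong solutions $\xi_u=\{u,\Dt u\}$ with the norm
$$
\|\xi_u\|^2_{\mathcal E^1_\eb}=\eb\|\Dt u\|^2_{H^1}+\|\Dt u\|^2_{L^2}+\|u\|^2_{H^2}.
$$
Comparing $u$ with the solution of the limit problem, they show that $u$ is global and satisfies
\begin{equation}\label{dis}
\|\xi_u(t)\|_{\mathcal E^1_\eb}\le Q(\|\xi_u(0)\|_{\mathcal E^1_\eb})e^{-\alpha t}+Q(\|g\|_{L^2})
\end{equation}
if $\|\xi_u(0)\|_{\mathcal E^1_\eb}\le R(\eb)$. Here $R(\eb)\to\infty$ as $\eb\to0$ at an unspecified rate.

Our purpose is to replace this assumption by an explicit condition on a much weaker norm. For any $s\in(1/2,1)$, the condition takes the following form when $\Dt u(0)=0$:
\begin{equation}\label{cond0}
\|u(0)\|_{H^s}e^{C\|u(0)\|_{L^2}}+\|g\|_{L^2}e^{C\|g\|_{L^2}}\le C^{-1}\eb^{-s/2}.
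\end{equation}
Under this condition we construct a unique global solution and prove that it is dissipative uniformly in $\eb$, see Theorem \ref{main} for general data. This improves the theorem of \cite{IRZ} in three respects.

First, the regularity is lowered from $H^2$ to any $H^s$ with $s>1/2$. This includes the energy space, and it is the whole range in which the no-slip condition makes sense as a trace.

Second, the condition on the data is invariant under the scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$, $\eb\mapsto\eb/\lambda^2$, and the power of $\eb$ in it is optimal for our dissipative estimate. If the $L^2$-norms of $u(0)$ and $g$ stay bounded, it admits all data with $\|\xi_u(0)\|_{\mathcal E^1_\eb}\le c/\eb$. Moreover, \eqref{dis} holds for all strong data satisfying the condition, however large their $H^2$-norm is.

Third, one may take $R(\eb)=c\log(1/\eb)$ and $Q(r)=Ce^{Cr}$. We have not been able to decide whether $R(\eb)$ can be a negative power of $\eb$.

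There are two difficulties. For $s\le1$ the velocity is unbounded, so the nonlinearity cannot be handled by energy estimates, and Strichartz estimates for the hyperbolic Stokes equations in domains were not available in \cite{IRZ}. We use instead the fact that $(u,\nabla)v$ is a null form in the sense of Klainerman and Machedon \cite{KM}, and prove a trilinear estimate for Stokes waves in any smooth bounded domain. For scalar waves and concave boundaries, null form estimates go back to Smith and Sogge \cite{SS}. The other difficulty is that large data have to be controlled for all time without an energy identity. We do this directly, with no reference to the limit problem, by a family of modified energies with logarithmic weights.

The text is arranged in the following way. Section \ref{s2} fixes the notation and the class of solutions. The trilinear estimate is obtained in Section \ref{s3}, and the main theorem is stated and proved in Section \ref{s4}. In Section \ref{s5} we prove the optimality of the power of $\eb$ and list the questions left open.

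\section{Preliminaries}\label{s2}
Let $\Omega\subset\R^2$ be a bounded smooth domain. We denote by $\mathcal H$ the closure of the solenoidal fields of class $C_0^\infty(\Omega)$ in $L^2(\Omega)$, by $P$ the orthogonal projector onto $\mathcal H$, and by $A=-P\Delta$ the Stokes operator with Dirichlet conditions, see \cite{Tem}. Put
$$
\Lambda=A^{1/2},\quad H_\sigma=D(\Lambda^\sigma),\quad\|u\|_\sigma=\|\Lambda^\sigma u\|_{L^2},\quad\|u\|=\|u\|_{L^2},
$$
$$
B(u,v)=P(u,\nabla)v,\qquad b(u,v,z)=\int(u,\nabla)v\cdot z\,dx=-b(u,z,v).
$$
These forms are extended to complex fields multilinearly. For $0<\eb\le1$ and $g\in\mathcal H$, our problem is
\begin{equation}\label{eq}
\eb\Dt^2u+\Dt u+Au+B(u,u)=g,\qquad\xi_u(0)=\{u_0,u_0'\}.
\end{equation}
As in \cite{IRZ}, we write $E^\sigma=H_{\sigma+1}\times H_\sigma$ and
$$
\|\xi_u\|^2_{E^\sigma_\eb}=\eb\|\Dt u\|_\sigma^2+\|u\|^2_{\sigma+1},\qquad
\|\xi_u\|^2_{\mathcal E^1_\eb}=\|\xi_u\|^2_{E^1_\eb}+\|\Dt u\|^2.
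$$
A number $s\in(1/2,1)$ is fixed throughout. The constants $c,C,\alpha>0$ and those implied by $\lesssim$ and $\sim$ depend only on $\Omega$ and $s$.

Recall that $H_\sigma\subset H^\sigma(\Omega)$ for $\sigma\ge0$. By \cite{FM}, $H_\sigma=\mathcal H\cap H^\sigma(\Omega)$ for $0\le\sigma<1/2$, and $H_\sigma=\mathcal H\cap H_0^\sigma(\Omega)$ for $1/2<\sigma\le1$. In particular, $P$ maps $H^{1/4}(\Omega)$ boundedly to $H_{1/4}$. The H\"older and Sobolev inequalities give
\begin{equation}\label{B1}
\|B(u,v)\|_{-1}+\|B(v,u)\|_{-1}\le2\||u||v|\|\lesssim\|u\|_s\|v\|_{1-s}
\end{equation}
and $\|B(u,v)\|\lesssim\|u\|_s\|v\|_{2-s}$. By interpolation,
\begin{equation}\label{B2}
\|B(u,v)\|_{a+s-2}\lesssim\|u\|_s\|v\|_a,\qquad1-s\le a\le2-s.
\end{equation}

For $\nu\in2^{\mathbb Z}$, let $P_\nu$ be the spectral projector of $\Lambda$ on $[\nu,2\nu)$. It vanishes unless $\nu\gtrsim1$. By the Agmon inequality,
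\begin{equation}\label{Bern}
\|\nabla^kP_\nu u\|+\nu^{-1}\|\nabla^kP_\nu u\|_{L^\infty}\lesssim\nu^k\|P_\nu u\|,\qquad k\le2.
\end{equation}
Let $u=P_{\nu_0}u$ and $v=P_{\nu_1}v$ have norm at most one. Then the $H^k(\Omega)$-norm of $(u,\nabla)v$ is $\lesssim\min(\nu_0,\nu_1)\nu_1(\nu_0+\nu_1)^k$ for $k=0,1$, and hence for $k=1/4$. Therefore,
\begin{equation}\label{B3}
\|B(u,v)\|\lesssim\min(\nu_0,\nu_1)\nu_1,\qquad\|B(u,v)\|_{1/4}\lesssim\nu_0\nu_1^{5/4}.
\end{equation}

The frequency $N:=\eb^{-1/2}$ separates the parabolic modes from the hyperbolic ones. Let $\Pi$ be the spectral projector of $\Lambda$ on $[0,N]$ and $\Pi^\perp=1-\Pi$. We encode a real pair $\xi_u$ by the complex field
$$
\zeta_u=u+iN^{-1}(N+\Lambda)^{-1}\Dt u.
$$
Then $\|\zeta_u\|_\sigma$ is a norm on $E^{\sigma-1}$, and
\begin{equation}\label{zeta}
\|u\|_\sigma\le\|\zeta_u\|_\sigma\le\|u\|_\sigma+\min\{\sqrt\eb\|\Dt u\|_{\sigma-1},\ \eb\|\Dt u\|_\sigma\}.
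\end{equation}
The linear equation $\eb\Dt^2u+\Dt u+Au=f$ is equivalent to
\begin{equation}\label{half}
\Dt\zeta_u+iN\Lambda\zeta_u=N^2\mathcal K\zeta_u+iN(N+\Lambda)^{-1}f,
\end{equation}
where the real linear operator $\mathcal K\zeta=(1-i)\Im\zeta+i\Lambda(N+\Lambda)^{-1}\Re\zeta$ has norm at most $3$ in every $H_\sigma$. Multiplying the same equation by $u+2\eb\Dt u$, as in \cite{BNP}, we get
\begin{equation}\label{en}
\frac d{dt}F(u)+E(u)=(f,u+2\eb\Dt u),
\end{equation}
$$
F(u)=\tfrac12\|u+\eb\Dt u\|^2+\tfrac12\|\eb\Dt u\|^2+\eb\|u\|_1^2,\qquad E(u)=\|\xi_u\|^2_{E^0_\eb}.
$$
We always have $F(u)\lesssim E(u)$. In addition,
\begin{align}
&F(u)\sim\|\zeta_u\|^2,\quad\|u+2\eb\Dt u\|_1\le3E(u)^{1/2}&&\text{if }u=\Pi u,\label{low}\\
&N^2F(u)\sim E(u)\sim\|\zeta_u\|_1^2&&\text{if }u=\Pi^\perp u.\label{high}
\end{align}

Finally, for a compact interval $I$, let $X^\sigma(I)$ be the space with the norm
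$$
\|\zeta\|_{X^\sigma(I)}=\sup_{t\in I}\|\zeta(t)\|_\sigma+|I|^s\sup_{t\ne t'}\frac{\|e^{itN\Lambda}\zeta(t)-e^{it'N\Lambda}\zeta(t')\|_\sigma}{|t-t'|^s}.
$$

\begin{definition}
A solution of \eqref{eq} on $[0,T]$ is a function $u$ such that $\zeta_u\in X^s([0,T])$ and \eqref{eq} holds in the sense of $H_{-2}$-valued distributions.
\end{definition}

\begin{remark}
Every solution satisfies $\xi_u\in C([0,T];E^{s-1})$. In the energy space the H\"older condition is automatic. Indeed, if $\xi_u\in L^\infty(0,T;E^0)$ satisfies \eqref{eq}, then $e^{itN\Lambda}\zeta_u$ is Lipschitz in $H_s$, by \eqref{half} and \eqref{B2} with $a=1$. So the uniqueness proved below is unconditional for energy solutions and strong solutions.
\end{remark}

\section{A trilinear estimate for Stokes waves}\label{s3}
This section deals with the undamped linear equation $\Dt^2v+Av=0$. The following estimate will replace the embedding $H^2\subset L^\infty$.

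\begin{proposition}\label{tri}
Let $|I|\le1$ and $0\le\sigma\le1$. Then, for any choice of the three signs and any finite linear combinations $u_0,v_0,z_0$ of eigenfunctions of $A$,
\begin{equation}\label{tri1}
\int_I|b(e^{\pm it\Lambda}u_0,e^{\pm it\Lambda}v_0,e^{\pm it\Lambda}z_0)|\,dt\lesssim|I|^s\|u_0\|_s\|v_0\|_\sigma\|z_0\|_{1-\sigma}.
\end{equation}
\end{proposition}

\begin{proof}
A \emph{wave of frequency $\nu$} will mean a function $v=e^{\pm it\Lambda}v_0$ with $v_0=P_\nu v_0$ and $\|v_0\|\le1$. Complex conjugation exchanges the two signs. We extend a wave by zero and regard it as a wave on the plane driven by a force on $\partial\Omega$. The main point is that the total work of this force on the angular sectors of aperture $\theta$ is $O(\theta^{-1})$, and the null form exactly compensates for this loss. As in \cite{BSS}, the smallest relevant aperture is $\nu^{-1/3}$.

\subsection*{Step 1. Estimates near the boundary}
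Fix $d\in C_0^\infty(\R^2)$ which is positive in $\Omega$ and equals the signed distance near $\partial\Omega$. Put $n=\nabla d$, $\partial_n=n\cdot\nabla$, $\Sigma=I\times\partial\Omega$ and $\Omega_r=\{x\in\Omega:\dist(x,\partial\Omega)<r\}$. For a wave $v$ of frequency $\nu$, define the pressure $q$ by $Av=-\Delta v+\nabla q$ and $\int_{\partial\Omega}q=0$. We claim that
\begin{gather}
\|\partial_nv\|_{L^2(\Sigma)}+\|q\|_{L^2(\Sigma)}\lesssim\nu,\label{hid}\\
\int_I\int_{\Omega_r}(|\partial_nv|^2+r^{-2}|v|^2)\,dx\,dt\lesssim r\nu^2,\qquad r>0.\label{layer}
\end{gather}
The bound for $\partial_nv$ in \eqref{hid} is the known hidden regularity, cf.\ \cite{CS}. Estimate \eqref{layer} is a Stokes analogue of a bound of Hassell and Tao \cite{HT} for Dirichlet eigenfunctions.

Passing to the real and imaginary parts, we may treat $v$ as a real smooth solution of $\Dt^2v-\Delta v+\nabla q=0$ with $\|\Dt v\|+\|v\|_1\lesssim\nu$. Let $\phi$ be harmonic with outer normal derivative $q$, and let $\partial_\tau$ be the tangential derivative. Then $\|\partial_\tau\phi\|_{L^2(\partial\Omega)}\lesssim\|q\|_{L^2(\partial\Omega)}$ and
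$$
\int_{\partial\Omega}q^2=(\nabla q,\nabla\phi)=(\Delta v,\nabla\phi)=\pm\int_{\partial\Omega}\operatorname{curl}v\ \partial_\tau\phi.
$$
Thus $\|q\|_{L^2(\partial\Omega)}\lesssim\|\partial_nv\|_{L^2(\partial\Omega)}$. Since $q$ is harmonic, its norm in $L^2(\partial\Omega)$ also bounds its $L^2$-norms on $\Omega$ and on the parallel curves near $\partial\Omega$.

Let $k$ be smooth on $[0,\infty)$ with $|k^{(l)}(\rho)|\lesssim\rho^{-l}$, $l\le3$. We multiply the equation by $k(d)\partial_nv+\frac12k'(d)v$ and integrate by parts:
\begin{multline}\label{mult}
\frac{k(0)}2\int_\Sigma|\partial_nv|^2+\int_I\int_\Omega\Big(k'|\partial_nv|^2-\frac14k'''|v|^2\Big)=\\
=\int_I\int_\Omega q\,n\cdot\Big(k'\partial_nv+\frac12k''v\Big)+O(\nu^2+\nu\|q\|_{L^2(\Sigma)}).
\end{multline}
The pressure gives no boundary term, because $n\cdot\partial_nv=\divv v=0$ on $\partial\Omega$. The remainder consists of the terms at the ends of $I$ and those containing $k\nabla n$, $k''\Delta d$ or $|n|^2-1$. They are estimated using $\|v/d\|\lesssim\|v\|_1$ and the fact that $|n|=1$ near $\partial\Omega$.

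The choice $k=1$ gives \eqref{hid}. Next take $k(\rho)=\rho/(r+\rho)$ and put
$$
Y=\int_I\int_\Omega\frac{r|\partial_nv|^2}{(r+d)^2},\qquad Z=\int_I\int_\Omega\frac{r|v|^2}{(r+d)^4}.
$$
The bounds for $q$ show that $\int_I\int_\Omega k'q^2\lesssim\nu^2$, so \eqref{mult} yields
$$
Y-\tfrac32Z\le C\nu(Y+Z)^{1/2}+C\nu^2.
$$
Integrating $\divv(r(r+d)^{-3}|v|^2n)$, we find $3Z\le2\sqrt{YZ}+C\nu^2$, whence $\frac32Z\le\frac23Y+C\nu^2$. Therefore $Y+Z\lesssim\nu^2$. This proves \eqref{layer} for small $r$, and for other $r$ it is obvious.

\subsection*{Step 2. Extension to the plane}
From now on the waves are extended by zero, so they are solenoidal fields in $H^1(\R^2)$. Let $D=-i\nabla$. Fix a radial $\chi\in C_0^\infty(\{1/4<|\eta|<8\})$ with $\chi=1$ for $1/2\le|\eta|\le4$, and put
$$
v^\flat=\chi(D/\nu)v,\qquad v^\sharp=v-v^\flat,\qquad v^\sharp_\lambda=\mathbf 1_{\lambda\le|D|<2\lambda}v^\sharp,\quad\lambda\in2^{\mathbb Z}.
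$$
Let $h[v]=qn-\partial_nv$ on $\partial\Omega$. We identify a function $h$ on $\partial\Omega$ with the measure that has density $h$ with respect to arc length. If $A\varphi=\tau^2\varphi$, then $-\Delta\varphi-\tau^2\varphi+\nabla(q\mathbf 1_\Omega)=h[\varphi]$ in $\R^2$. Hence
\begin{equation}\label{ext}
(|\eta|^2-\tau^2)\widehat\varphi(\eta)=\mathbb P(\eta)\widehat{h[\varphi]}(\eta),
\end{equation}
where $\mathbb P(\eta)$ is the projector onto $\eta^\perp$. In a wave of frequency $\nu$ only $\tau\in[\nu,2\nu)$ occur. Expanding $(|\eta|^2-\tau^2)^{-1}$ in a geometric series, we see that $\widehat v$ equals
$$
\sum_{k\ge0}|\eta|^{-2k-2}\mathbb P\,\widehat{h[A^kv]}\qquad\text{or}\qquad-\sum_{k\ge0}|\eta|^{2k}\mathbb P\,\widehat{h[A^{-k-1}v]}
$$
for $|\eta|\ge4\nu$ or $|\eta|\le\nu/2$, respectively. Here $(2\nu)^{-2k}A^kv$ and $\nu^{2k}A^{-k}v$ are again waves, so \eqref{hid} applies to them. Together with the standard trace bound $\int_{|\eta|\le2\lambda}|\widehat h|^2\lesssim\lambda\|h\|^2_{L^2(\partial\Omega)}$, this gives
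\begin{equation}\label{rem}
\|v^\sharp_\lambda\|_{L^2(I\times\R^2)}\lesssim\nu\lambda^{1/2}(\nu+\lambda)^{-2}.
\end{equation}
For $v=e^{-it\Lambda}v_0$ we use in the same way the expansion
$(|\eta|+\tau)^{-1}=\sum_k(2\nu-\tau)^k(|\eta|+2\nu)^{-k-1}$, and obtain
\begin{equation}\label{flat}
(\Dt+i|D|)v^\flat=\sum_{k\ge0}m_k(D)h_k,
\end{equation}
$$
h_k=\nu^{-1}h[(2-\Lambda/\nu)^kv],\qquad m_k(\eta)=i\chi(\eta/\nu)(2+|\eta|/\nu)^{-k-1}\mathbb P(\eta).
$$
Here $\|h_k\|_{L^2(\Sigma)}\lesssim1$ and $|\partial^\beta m_k|\le C_\beta2^{-k}\nu^{-|\beta|}$.

\subsection*{Step 3. The work of the boundary force}
Let $\nu^{-1/3}\le\theta\le1$, and let $e_j$ be unit vectors such that any arc of length $\theta$ contains $O(1)$ of them. We call (scalar or matrix) symbols $p_j$ a \emph{sector family} if $p_j$ is supported in $\{\nu/4\le|\eta|\le8\nu,\ |\eta/|\eta|-e_j|\le\theta\}$ and
$$
|\partial_{e_j}^k\partial_{e_j^\perp}^lp_j|\le C_{kl}\,\nu^{-k}(\theta\nu)^{-l}.
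$$

\begin{lemma}\label{work}
If $p_j$ and $p_j'$ are sector families, $v$ is a wave of frequency $\nu$ and $h\in L^2(\Sigma)$, then
$$
\sum_j\int_I\int_{\R^2}|p_j(D)v|\,|p_j'(D)h|\,dx\,dt\lesssim\theta^{-1}\|h\|_{L^2(\Sigma)}.
$$
\end{lemma}

\begin{proof}
Put $r=(\theta\nu)^{-1}$, so that $r\le\nu^{-2/3}\le\theta$, and introduce the weights
$$
\omega(x)=(1+\dist(x,\partial\Omega)/r)^{-2},\qquad\phi_j(x)=\theta+|n(x)\cdot e_j|.
$$
By the Cauchy-Schwarz inequality, it suffices to show that
\begin{equation}\label{two}
\sum_j\|\omega\phi_jp_j(D)v\|^2\lesssim r,\qquad\sum_j\|(\omega\phi_j)^{-1}p_j'(D)h\|^2\lesssim\frac\nu\theta\|h\|^2_{L^2(\Sigma)}.
\end{equation}
In this proof the unmarked norms are those of $L^2(I\times\R^2)$.

We have $\sum_j|\partial^\beta p_j|^2\le C_\beta r^{2|\beta|}$. If $f$ is supported in a square of side $r$ centred at $x_0$, the Plancherel theorem therefore gives
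$$
\sum_j\|(1+|x-x_0|/r)^6p_j(D)f\|^2\lesssim\|f\|^2.
$$
Since $\omega(x)\le(1+|x-y|/r)^2\omega(y)$, the Schur test on a grid of such squares shows that $\sum_j\|\omega p_j(D)f\|^2\lesssim\|\omega f\|^2$ for all $f$. The symbols $\tilde p_j=-i\nu|\eta|^{-1}p_j$ and $\check p_j=\theta^{-1}(e_j-\eta/|\eta|)p_j$ are also sector families, and
$$
(n\cdot e_j)p_j(D)v=\nu^{-1}\tilde p_j(D)\partial_nv+\nu^{-1}\sum_l[n_l,\tilde p_j(D)]\partial_lv+\theta\,n\cdot\check p_j(D)v.
$$
The kernels of a sector family are bounded, for every $M$, by a multiple of
$$
K_{j,M}(x)=\theta\nu^2(1+\nu|x\cdot e_j|+|x|/r)^{-M}.
$$
In particular, each of the $O(1/\theta)$ commutators has norm $O(r)$ in $L^2$. So the first sum in \eqref{two} is
$$
\lesssim\nu^{-2}\|\omega\partial_nv\|^2+r^2/\theta+\theta^2\|\omega v\|^2.
$$
Applying \eqref{layer} on the layers $\Omega_{2^kr}$, we get $\|\omega\partial_nv\|^2\lesssim r\nu^2$ and $\|\omega v\|^2\lesssim r^3\nu^2$. This proves the first inequality.

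For $y\in\partial\Omega$ we have $(\omega\phi_j)^{-1}(x)\lesssim(1+|x-y|/r)^3\phi_j(y)^{-1}$. Hence, with $K_j=K_{j,10}$,
$$
|(\omega\phi_j)^{-1}p_j'(D)h|\lesssim K_j*(|h|/\phi_j).
$$
Since $K_j*K_j\lesssim K_j$, the second sum in \eqref{two} is
$$
\lesssim\int_\Sigma|h(t,y)|^2\sum_j\frac{\kappa_j(y)}{\phi_j(y)^2},\qquad\kappa_j(y)=\int_{\partial\Omega}K_j(y-y')\,dy'.
$$
We always have $\kappa_j\lesssim\theta\nu^2r=\nu$. If $|n(y)\cdot e_j|\le1/2$, then $|(y-y')\cdot e_j|\ge|y-y'|/2$ for all $y'\in\partial\Omega$ with $|y-y'|\le c$. In this case $\kappa_j(y)\lesssim\theta\nu+\theta\nu^2r^{10}\lesssim\theta\nu$. As $\sum_j\phi_j(y)^{-2}\lesssim\theta^{-2}$, we conclude that $\sum_j\kappa_j\phi_j^{-2}\lesssim\nu/\theta$, and the lemma is proved.
\end{proof}

\subsection*{Step 4. Interaction of two waves}
Let $u,v$ be waves of frequencies $\nu_0,\nu_1$, let $\mu=\min(\nu_0,\nu_1)$, and let $\lambda\gtrsim\nu_0+\nu_1$. We will show that
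\begin{equation}\label{bil}
\|\mathbf 1_{|D|\ge\lambda}(u^\flat,\nabla)v^\flat\|_{L^2(I\times\R^2)}\lesssim\mu^{1/2}\nu_1\log(2+\mu|I|).
\end{equation}
Let $K$ be a large power of $2$, to be chosen below as an absolute constant, and let $\theta_0=2\pi/K$. By the Bernstein inequality, the left-hand side of \eqref{bil} is $\lesssim|I|^{1/2}\mu\nu_1$. So we may assume that $\mu|I|>\theta_0^{-3}$. Let $\theta$ run over the numbers $2^{-l}\theta_0$, $l\ge0$, and let $\theta_*$ be the smallest of them with $\theta_*\ge(\mu|I|)^{-1/3}$.

We first decompose the pairs of directions $(e,e')$. Let $a_i^\theta$ be the standard smooth partition of unity on the circle, with $a^\theta_i$ supported within $\theta$ of the angle $i\theta$. Put $\Xi_\theta=\sum_{|i-i'|\le K}a_i^\theta(e)a_{i'}^\theta(e')$, where the distance between the indices is cyclic. Then $\Xi_{\theta_0}=1$ and $\Xi_{2\theta}\Xi_\theta=\Xi_\theta$, so
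$$
1=\Xi_{\theta_*}+\sum_{\theta_*\le\theta<\theta_0}\Xi_{2\theta}(1-\Xi_\theta).
$$
There are $O(\log(2+\mu|I|))$ terms. Each of them is a sum $\sum_ja_j(e)a_j'(e')$ of products of smooth bumps of scale $\theta$, supported within $\theta$ of unit vectors $e_j$ and $e_j'$. Any arc of length $\theta$ contains $O(1)$ of these vectors, and $|e_j-e_j'|\lesssim\theta$. Except in the term $\Xi_{\theta_*}$, we also have $|e_j-e_j'|\ge K\theta/2$. It is enough to bound the contribution of one term by $\mu^{1/2}\nu_1$.

On a wave $e^{\mp it\Lambda}v_0$, let $\mathcal R=\pm D/|D|$. Its symbol is the direction of propagation. Put $u_j=a_j(\mathcal R)u^\flat$ and $v_j=a_j'(\mathcal R)v^\flat$. Note that
\begin{equation}\label{dir}
\mathcal Ru_j-e_ju_j\ \text{ is a convolution of $u_j$ with a kernel of $L^1$-norm }\le C_0\theta,
\end{equation}
where $C_0$ is absolute. The same holds for $v_j$ and $e_j'$.

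The Fourier transform of $(u_j,\nabla)v_j$ is supported in a strip $|\eta\cdot e_j^\perp|\lesssim\theta\lambda$, and these strips have bounded overlap in $\{|\eta|\ge\lambda\}$. We write
$$
(u_j,\nabla)v_j=(u_j\cdot e_j)\partial_{e_j}v_j+(u_j\cdot e_j^\perp)\partial_{e_j^\perp}v_j.
$$
Since $\mathcal R\cdot u_j=0$, property \eqref{dir} shows that $u_j\cdot e_j$ is a convolution of $u_j$ with a kernel of $L^1$-norm $O(\theta)$. On $v_j$, the derivatives $\partial_{e_j}$ and $\partial_{e_j^\perp}$ act as convolutions with kernels of $L^1$-norms $O(\nu_1)$ and $O(\theta\nu_1)$. By the Minkowski inequality, it remains to prove that
\begin{equation}\label{goal}
\theta^2\sum_j\sup_{y\in\R^2}\big\||u_j(\cdot+y)|\,|v_j|\big\|^2_{L^2(I\times\R^2)}\lesssim\mu.
\end{equation}
For the term $\Xi_{\theta_*}$, the Bernstein inequality in a sector bounds the left-hand side by $C\theta_*^3\mu^2|I|\lesssim\mu$.

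For the other terms we use an interaction functional of the type employed in \cite{PV,WZ}. For each $j$, direct the $x_1$-axis along $e_j-e_j'$ and put
$$
G_j=\sup_{a\in\R}\int_I\int_\R\|u_j(t,x_1+a,\cdot)\|^2_{L^2(\R)}\|v_j(t,x_1,\cdot)\|^2_{L^2(\R)}\,dx_1\,dt<\infty.
$$
By the Bernstein inequality in $x_2$, applied to the factor of lower frequency, the $j$th supremum in \eqref{goal} is $\lesssim\mu G_j$.

Applying $a_j(\mathcal R)$ to \eqref{flat} or to its conjugate, we get
$$
\Dt u_j+\sum_l\partial_l\mathcal R_lu_j=f_j,\qquad\Dt\mathcal R_lu_j+\partial_lu_j=\mathcal R_lf_j,
$$
where $f_j$ is the localized boundary force. Therefore $\Dt\rho+\divv J=S_j$, with
$$
\rho=\tfrac12(|u_j|^2+|\mathcal Ru_j|^2),\qquad J_l=\Re(\bar u_j\cdot\mathcal R_lu_j),
$$
and $|S_j|\le|u_j||f_j|+|\mathcal Ru_j||\mathcal Rf_j|$. Let $\rho',J',S_j'$ be the same quantities for $v_j$. Since $\theta\ge\mu^{-1/3}$, Lemma \ref{work} applies to each term of \eqref{flat} and gives
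\begin{equation}\label{src}
\sum_j\int_I\int_{\R^2}(|S_j|+|S_j'|)\,dx\,dt\lesssim\theta^{-1}.
\end{equation}
Integration by parts in $(x,y)\in\R^2\times\R^2$ shows that
\begin{multline*}
\frac d{dt}\iint_{x_1>y_1+a}\rho(x)\rho'(y)=\iint_{x_1>y_1+a}\big(S_j(x)\rho'(y)+\rho(x)S_j'(y)\big)+\\
+\int_{x_1=y_1+a}\big(J_1(x)\rho'(y)-\rho(x)J_1'(y)\big)\,dx_2\,dy.
\end{multline*}
Replace $\mathcal Ru_j$ by $e_ju_j$ and $\mathcal Rv_j$ by $e_j'v_j$ in the last integrand. It becomes $|e_j-e_j'||u_j(x)|^2|v_j(y)|^2$. By \eqref{dir} and the Cauchy-Schwarz and Minkowski inequalities, the error integrated over $I$ is at most $C_1\theta G_j$, with an absolute constant $C_1$. We choose $K\ge2C_1+2$, integrate over $I$ and take the supremum in $a$. Since $\int\rho+\int\rho'\lesssim1$, this gives
$$
\theta G_j\lesssim\sum_{t\in\partial I}\|u_j(t)\|^2_{L^2(\R^2)}+\int_I\int_{\R^2}(|S_j|+|S_j'|)\,dx\,dt.
$$
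By \eqref{src}, $\sum_jG_j\lesssim\theta^{-2}$. This proves \eqref{goal} and \eqref{bil}.

\subsection*{Step 5. Completion of the proof}
Let $u,v,z$ be waves of frequencies $\nu_0,\nu_1,\nu_2$. By antisymmetry we may assume that $\nu_1\le\nu_2$. Integrating over $\R^2$, we write
$$
b(u,v,z)=b(u^\sharp,v,z)+b(u^\flat,v^\sharp,z)+b(u^\flat,v^\flat,z^\sharp)+b(u^\flat,v^\flat,z^\flat).
$$
By \eqref{rem} and the Bernstein inequality, the $L^2(I)$-norms of the first three terms are bounded by multiples of
$$
\nu_1\sum_\lambda\frac{\nu_0\lambda^{3/2}}{(\nu_0+\lambda)^2},\qquad\nu_1\sum_\lambda\frac{\min(\nu_0,\lambda)}{\lambda^{1/2}},\qquad\mu\nu_1\nu_2^{-1/2}.
$$
All of them are $\lesssim\nu_0^{1/2}\nu_1$. The last term vanishes unless $\nu_0\lesssim\nu_2$, and then \eqref{bil} applies with $\lambda=\nu_2/4$. Putting $\varkappa=\nu_0|I|$ and using also \eqref{B3}, we arrive at
$$
\int_I|b(u,v,z)|\,dt\lesssim\nu_1\min\{\varkappa^{1/2}\log(2+\varkappa),\ \varkappa(\nu_1/\nu_2)^{1/4}\}.
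$$
Fix $\gamma\in(1/2,s)$. A geometric mean of the two bounds shows that the right-hand side is $\lesssim\min(\varkappa,\varkappa^\gamma)\,\nu_1(\nu_1/\nu_2)^\beta$ for some $\beta>0$. It remains to sum over the dyadic frequencies. We have $\sum_{\nu_0}\min(\varkappa,\varkappa^\gamma)\nu_0^{-s}\lesssim|I|^s$ and $\min(\nu_1,\nu_2)\le\nu_1^\sigma\nu_2^{1-\sigma}$, so the Schur test in $\nu_1,\nu_2$ gives \eqref{tri1}.
\end{proof}

\section{Global existence and the dissipative estimate}\label{s4}
We can now state the main result.

\begin{theorem}\label{main}
Let $1/2<s<1$. There are $C,\alpha>0$, depending only on $\Omega$ and $s$, with the following property. Let $0<\eb\le1$, $g\in\mathcal H$ and $\xi_u(0)\in E^{s-1}$. Put
$$
L_0=\|\zeta_u(0)\|_s\,e^{C\|\zeta_u(0)\|},\qquad L_g=\|g\|e^{C\|g\|},
$$
and assume that
\begin{equation}\label{hyp}
C\eb^{s/2}(L_0+L_g)\le1.
\end{equation}
Then problem \eqref{eq} has a unique global solution, and
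\begin{equation}\label{dis-s}
\|\zeta_u(t)\|_s\le C(L_0e^{-\alpha t}+L_g),\qquad t\ge0.
\end{equation}
If, in addition, $\xi_u(0)$ belongs to $E^0$ or to $E^1$, with no further restriction on its size, then $\xi_u$ is continuous with values in that space and
\begin{equation}\label{dis-X}
\|\xi_u(t)\|_{\mathcal X}\le Q(\|\xi_u(0)\|_{\mathcal X})e^{-\alpha t}+Q(\|g\|),\qquad Q(r)=Ce^{Cr},
\end{equation}
where $\mathcal X=E^0_\eb$ or $\mathcal X=\mathcal E^1_\eb$, respectively.
\end{theorem}

\begin{proof}
We split $u=U+w$, where $U=\Pi u$ and $w=\Pi^\perp u$. Proposition \ref{tri} will show that the high modes $w$ are damped at the rate $1/\eb$ as long as $\|\zeta_u\|_s\ll N^s$. The low modes $U$ will be estimated by a weighted energy.

\subsection*{Step 1. Local solvability}
We pass from free waves to solutions by Young integration, in the manner of Gubinelli \cite{Gub}. Let $I=[t_0,t_1]$, $|I|\le\eb$, $\sigma\in\{s,1\}$ and
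$$
\mathcal B(\zeta,\zeta')(t)=N\int_{t_0}^te^{-i(t-\tau)N\Lambda}(N+\Lambda)^{-1}B(\Re\zeta,\Re\zeta')\,d\tau.
$$
Then
\begin{equation}\label{Young}
\|\mathcal B(\zeta,\zeta')\|_{X^\sigma(I)}\lesssim(N|I|)^s\|\zeta\|_{X^s(I)}\|\zeta'\|_{X^\sigma(I)}.
\end{equation}
To see this, let both norms on the right be one. By duality, it suffices to show that for every interval $J\subset I$ and every finite combination $z_0$ of eigenfunctions with $\|z_0\|_{1-\sigma}=1$,
$$
\mathcal T(\zeta,\zeta'):=N\int_Jb(\Re\zeta,\Re\zeta',e^{i\tau N\Lambda}z_0)\,d\tau=O((N|J|)^s).
$$
Divide $J$ into $2^k$ equal parts. On each part replace $\zeta(\tau)$ by $e^{-i(\tau-a)N\Lambda}\zeta(a)$, where $a$ is its left end. Call the result $\zeta_k$, and define $\zeta_k'$ likewise. After rescaling time, \eqref{tri1} gives $|\mathcal T(\zeta_0,\zeta_0')|\lesssim(N|J|)^s$. On each of the $2^{k+1}$ parts, $\zeta_{k+1}-\zeta_k$ and $\zeta'_{k+1}-\zeta'_k$ are free waves of norm at most $2^{-ks}$ in $H_s$ and $H_\sigma$, respectively. Thus \eqref{tri1} also gives
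$$
|\mathcal T(\zeta_{k+1},\zeta'_{k+1})-\mathcal T(\zeta_k,\zeta_k')|\lesssim2^k(2^{-k}N|J|)^s2^{-ks}.
$$
This is summable because $s>1/2$. By \eqref{B2}, $\mathcal T$ is continuous under uniform convergence in $H_s$. This justifies both the use of \eqref{tri1} for infinite combinations and the limit $k\to\infty$, so \eqref{Young} is proved.

In this step we allow $g\in C(I;\mathcal H)$. Write \eqref{eq} in the form \eqref{half} and apply the Duhamel formula. In $X^\sigma(I)$, the term with $\mathcal K$ has norm $\lesssim N^2|I|\|\zeta_u\|_{X^\sigma(I)}$, and the term with $g$ has norm $\lesssim\sup\|g\|$. Hence there is $c_0\in(0,1)$ such that the contraction principle applies whenever
\begin{equation}\label{time}
|I|\le c_0\eb,\qquad(N|I|)^s(\|\zeta_u(t_0)\|_s+\sup\|g\|)\le c_0.
\end{equation}
It gives a solution which depends in a Lipschitz way on $(\zeta_u(t_0),g)\in H_s\times C(I;\mathcal H)$ and satisfies
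\begin{equation}\label{loc}
\|\zeta_u\|_{X^\sigma(I)}\lesssim\|\zeta_u(t_0)\|_\sigma+\sup\|g\|,\qquad\sigma\in\{s,1\}.
\end{equation}
Any two solutions with the same data coincide, by \eqref{Young} on sufficiently short intervals.

All of this holds with the same constants for the spectral Galerkin approximations of \eqref{eq}. Until the end of Step 6, $u$ denotes such an approximation. We omit the Galerkin projector, which commutes with $\Lambda$ and increases none of our norms. We assume that
\begin{equation}\label{boot}
\|\zeta_u(t)\|_s+\|g\|\le\delta N^s,\qquad t\in[0,T].
\end{equation}
Here $\delta=\delta(\Omega,s)\le c_0$ is small, and the constants in the estimates below do not depend on $\delta$ or $T$. This assumption is justified in Step 4.

\subsection*{Step 2. Damping of the high modes}
Let $\sigma\in\{s,1\}$, and let $v=\Pi^\perp v$ solve
\begin{equation}\label{lin}
\eb\Dt^2v+\Dt v+Av+\Pi^\perp B(u,v)=f,\qquad t\in[t_0,T].
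\end{equation}
We claim that there is a function $y(t)\ge\|\zeta_v(t)\|_\sigma$ such that
\begin{equation}\label{maj}
y(t_0)\lesssim\|\zeta_v(t_0)\|_\sigma,\qquad\frac d{dt}y^2+cN^2y^2\le C\|f\|^2_{\sigma-1}.
\end{equation}
Let first $f=0$. By \eqref{high}, $NF(\Lambda^{\sigma-1}v)^{1/2}$ is a norm equivalent to $\|\zeta_v\|_\sigma$. If the term $B(u,v)$ is dropped, then by \eqref{en} this norm decreases by a fixed factor on each interval $I$ of length $c_0\eb$. On such an interval, \eqref{loc} and \eqref{boot} give $(N|I|)^s\|\zeta_u\|_{X^s(I)}\lesssim\delta$. By \eqref{Young}, restoring the term $B(u,v)$ changes $\zeta_v$ on $I$ by at most $C\delta$ times its initial norm. So the contraction persists for small $\delta$, and the evolution operator of \eqref{lin} has norm at most $Ce^{-cN^2(t-\tau)}$. By the Duhamel formula, we may take for $y$ the solution of
$$
y'+cN^2y=CN\|f\|_{\sigma-1},\qquad y(t_0)=C\|\zeta_v(t_0)\|_\sigma.
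$$

\subsection*{Step 3. A logarithmic weight}
For $0<L\le N^s$ put
$$
\ell_j=\log(1+L2^{-sj}),\qquad m=m_L=\sum_j\ell_j^{-1}P_{2^j}.
$$
Inserting a multiplier into the energy is in the spirit of the $I$-method \cite{CKSTT}. The point of this particular weight is that the constant in \eqref{comm} below is independent of $L$, while every fixed $L^2$ field becomes small as $L\to\infty$. For $j\le k$ we have
\begin{equation}\label{ell}
0\le\ell_j-\ell_k\le k-j,\qquad\ell_j\le2^{s(k-j)}\ell_k,\qquad\ell_j\le(L2^{-sj})^{1/2}.
\end{equation}
Furthermore,
\begin{equation}\label{m1}
\|f\|_s\le2L\|mf\|,\quad\|m\Pi f\|\le2N^sL^{-1}\|f\|,\quad\|m_{L/2}f\|\le2\|m_Lf\|.
\end{equation}
For $a,x>0$, either $\log(1+x)\ge a$ or $\log(1+x)\ge x/(1+x)\ge xe^{-a}$. Therefore
\begin{equation}\label{m2}
\|mf\|\le a^{-1}\|f\|+e^aL^{-1}\|f\|_s,\qquad a>0.
\end{equation}

\begin{lemma}\label{weight}
If $U=\Pi U$, then
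\begin{gather}
|b(U,U,m^2U)|\lesssim\|mU\|\,\|mU\|_1^2,\label{comm}\\
\|B(U,U)\|\lesssim LN^{1-s}\|mU\|\,\|mU\|_1.\label{UU}
\end{gather}
\end{lemma}

\begin{proof}
Let $U_j=P_{2^j}U$ and $c_j=\|U_j\|/\ell_j$. By antisymmetry,
$$
b(U,U,m^2U)=\sum_i\sum_{j<k}(\ell_k^{-2}-\ell_j^{-2})\,b(U_i,U_j,U_k).
$$
Since $\ell_j+\ell_k\le2\ell_j$, estimate \eqref{B3} bounds this by a multiple of
$$
\sum_i\sum_{j<k}\mu_{ijk}2^{\min(i,j)+j}c_ic_jc_k,\qquad\mu_{ijk}=\ell_i\frac{\ell_j-\ell_k}{\ell_k}.
$$
If $i\ge k$, then $\mu_{ijk}\le k-j$. We use $c_j\le\|mU\|$ and sum in $j$, which gives
$$
C\|mU\|\sum_{i\ge k}2^{k-i}(2^ic_i)(2^kc_k).
$$
If $i<k$, then $\ell_i\le\ell_k+k-i$, so $\mu_{ijk}\le(k-j)+(k-i)2^{s(k-j)}$. We use $c_i\le\|mU\|$ and sum in $i$, which gives
$$
C\|mU\|\sum_{j<k}(k-j)^22^{-(1-s)(k-j)}(2^jc_j)(2^kc_k).
$$
Both expressions are $\lesssim\|mU\|\|mU\|_1^2$, and \eqref{comm} follows. Next, \eqref{B3} and \eqref{ell} give
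$$
\|B(U_i,U_j)\|\lesssim2^{(i+j)/2}\ell_i\ell_j\,c_i2^jc_j\le L2^{(1-s)(i+j)/2}\|mU\|\|mU\|_1.
$$
Summing over $2^i,2^j\le N$, we obtain \eqref{UU}.
\end{proof}

\subsection*{Step 4. The estimate in $H_s$}
The function $w$ solves \eqref{lin} with $f=\Pi^\perp(g-B(U,U)-B(w,U))$. Let $y$ be its majorant \eqref{maj} on $[t_0,T]$ for $\sigma=s$, and put
$$
\mathcal F=F(mU)+L^{-2}y^2,\qquad\mathcal D=E(mU)+N^2L^{-2}y^2,
$$
$$
\Gamma_L=\|mg\|_{-1}+L^{-1}\|g\|.
$$
Then
\begin{equation}\label{FD}
\mathcal F\lesssim\mathcal D,\qquad\|u\|_s\lesssim L\mathcal F^{1/2},\qquad\|w\|_s\le LN^{-1}\mathcal D^{1/2}.
\end{equation}
By \eqref{Bern}, $\|\nabla^kU\|_{L^\infty}\lesssim N^{k+1-s}\|u\|_s$ for $k=0,1$. Also, $\|w\|\le N^{-s}\|w\|_s$ and $\|w\|_{L^4}\lesssim N^{1/2-s}\|w\|_s$. Hence, for $\mathcal N=B(u,u)-B(U,U)$,
\begin{equation}\label{cross}
\|\mathcal N\|_{-1}+N^{-1}\|B(w,U)\|\lesssim N^{1-2s}\|u\|_s\|w\|_s\lesssim LN^{-s}(\mathcal F\mathcal D)^{1/2}.
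\end{equation}
In the last inequality we used \eqref{FD} and $L\le N^s$. Combining \eqref{cross} with \eqref{m1} and \eqref{UU}, we get
\begin{gather*}
\|m\Pi\mathcal N\|_{-1}+\sqrt\eb\|m\Pi B(U,U)\|\lesssim(\mathcal F\mathcal D)^{1/2},\\
L^{-1}\|f\|_{s-1}\le L^{-1}N^{s-1}\|f\|\lesssim(\mathcal F\mathcal D)^{1/2}+\Gamma_L.
\end{gather*}
Now apply \eqref{en} to $mU$, for which the right-hand side is $m\Pi(g-B(U,U)-\mathcal N)$. The term $b(U,U,m^2U)$ is estimated by \eqref{comm}, and the others by \eqref{low} and the bounds just obtained. Adding \eqref{maj} divided by $L^2$, we find
\begin{equation}\label{key}
\frac d{dt}\mathcal F+c\mathcal D\le C(\mathcal F^{1/2}+\mathcal F)\mathcal D+C\Gamma_L^2.
\end{equation}
Put $\Theta_L^2=\|m_L\zeta_U\|^2+L^{-2}\|\zeta_w\|_s^2$. Then $\Theta_L^2\lesssim\mathcal F$ and $\mathcal F(t_0)\lesssim\Theta_L(t_0)^2$. As long as $\mathcal F$ is small, the first term on the right of \eqref{key} is absorbed by the left-hand side. By the Gronwall inequality and continuity, there are $\rho,\beta>0$ and $C_*\ge1$, independent of $L$, such that $\Theta_L(t_0)+\Gamma_L\le\rho$ implies
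\begin{equation}\label{contr}
\Theta_L(t)\le C_*\big(\Theta_L(t_0)e^{-\beta(t-t_0)}+\Gamma_L\big),\qquad t\in[t_0,T].
\end{equation}

We now choose $L$. Apply \eqref{m2} to $\zeta_U(0)$ and to $\Lambda^{-1}g$, taking for $a$ a large multiple of $\|\zeta_u(0)\|$ and of $\|g\|$, respectively. This gives a constant $C_1$ such that, if $L_0$ and $L_g$ are defined with any $C\ge C_1$,
$$
\Theta_L(0)\le\rho/2\ \text{ for }L\ge C_1L_0,\qquad\Gamma_L\le\rho/(8C_*)\ \text{ for }L\ge C_1L_g.
$$
We may assume that $L_0+L_g>0$. Put $L^{(k)}=C_1\max(2^{-k}L_0,L_g)$, which is at most $N^s$ by \eqref{hyp}, and fix $T_0$ with $C_*e^{-\beta T_0}=1/4$. Suppose that $\Theta_{L^{(k)}}\le\rho/2$ at the time $kT_0$. Then \eqref{contr} gives $\Theta_{L^{(k)}}\le\rho/4$ at the time $(k+1)T_0$, and \eqref{m1} gives $\Theta_{L^{(k+1)}}\le\rho/2$ at that time. By induction and \eqref{m1}, $\|\zeta_u\|_s\lesssim L^{(k)}$ on $[kT_0,(k+1)T_0]\cap[0,T]$. Thus
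$$
\|\zeta_u(t)\|_s\le C_2(L_0e^{-\alpha t}+L_g),\qquad t\in[0,T].
$$
If the constant in \eqref{hyp} is at least $2(C_2+1)/\delta$, then \eqref{boot} holds with $\delta/2$ at $t=0$, and the last estimate improves \eqref{boot} on $[0,T]$ by the factor $1/2$. Hence $u$ is global, and \eqref{boot} and \eqref{dis-s} hold for all $t\ge0$.

\subsection*{Step 5. Energy solutions}
Let $R=\|\xi_u(0)\|_{\mathcal X}$. We call a function of $t$ \emph{controlled} if it is bounded by $Ce^{CR}e^{-\alpha t}+Ce^{C\|g\|}$ for some $C,\alpha>0$. This property is preserved by sums, products and positive powers. It is also preserved by convolution with $\beta e^{-\beta t}$, uniformly in $\beta\ge c$. By \eqref{dis-s}, $\|u\|_s$ is controlled.

For $U_\nu=P_\nu U$ we have $E(U_\nu)\gtrsim\nu^2F(U_\nu)$. So \eqref{en}, \eqref{low} and \eqref{B2} with $a=s$ give
$$
\frac d{dt}F(U_\nu)+c\nu^2F(U_\nu)\lesssim\nu^{2-4s}(\|g\|+\|u\|_s^2)^2.
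$$
We integrate this inequality, multiply by $\nu^2$ and sum. Since $\sum_\nu\nu^{2-4s}<\infty$, we see that $\|U\|_1$ is controlled.

Let $\kappa=N^{-1}\|g\|+N^{1-2s}\|u\|_s^2$. By \eqref{B2},
$$
\|g-B(u,U)\|+\|\Pi(g-B(u,u))\|\lesssim N\kappa.
$$
We apply \eqref{maj} with $\sigma=1$ to $w$. We also regard the equation for $U$ as a first order equation for $\Dt U$, with right-hand side of norm $\lesssim N(\|U\|_1+\kappa)$. This gives
$$
E(u(t))\lesssim E(u(0))e^{-ct/\eb}+\|U(t)\|_1^2+\frac1\eb\int_0^te^{-c(t-\tau)/\eb}(\|U\|_1^2+\kappa^2)\,d\tau.
$$
Hence $E(u)$ is controlled, which is \eqref{dis-X} for $\mathcal X=E^0_\eb$. Since \eqref{boot} implies $\|U\|_1+\kappa\lesssim\delta N$, we also have
\begin{equation}\label{mach}
E(u(t))\lesssim E(u(0))e^{-ct/\eb}+\delta^2N^2.
\end{equation}

\subsection*{Step 6. Strong solutions}
Let $\mathcal X=\mathcal E^1_\eb$, and let $k(t)$ denote various controlled functions. Put $v=\Dt u$. From $\eb\Dt v+v=g-Au-B(u,u)$ we see that $\|v\|_{-2}$ is controlled. The same equation, \eqref{B2} with $a=2-s$ and interpolation give
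\begin{equation}\label{H2}
\|u\|_2\le2\eb\|\Dt v\|+2\|v\|+k(t).
\end{equation}
Differentiating \eqref{eq} in time, we get
\begin{equation}\label{dt}
\eb\Dt^2v+\Dt v+Av+B(u,v)+B(v,u)=0.
\end{equation}
Thus $\Pi^\perp v$ solves \eqref{lin} with $f=-\Pi^\perp(B(u,\Pi v)+B(v,u))$. Let $y$ be its majorant for $\sigma=1$, $t_0=0$, and put now
$$
\mathcal F=F(\Pi v)+\eb y^2,\qquad\mathcal D=E(\Pi v)+y^2.
$$
Then $F(v)\lesssim\mathcal F\lesssim\mathcal D$ and $E(v)\lesssim\mathcal D$. By \eqref{B2}, $\sqrt\eb\|B(u,\Pi v)\|\lesssim\|u\|_s\|v\|_{1-s}$. So \eqref{en}, \eqref{low}, \eqref{B1} and \eqref{maj} yield
$$
\frac d{dt}\mathcal F+c\mathcal D\lesssim\|u\|_s^2\|v\|^2_{1-s}+\eb\|B(v,u)\|^2.
$$
The Ladyzhenskaya inequality and \eqref{H2} give
\begin{multline*}
\eb\|B(v,u)\|^2\lesssim\eb\|v\|\|v\|_1\|u\|_1\|u\|_2\le\sqrt\eb\,E(u)\|v\|_1\|u\|_2\lesssim\\
\lesssim\eb E(u)E(v)+k(t)\|v\|_1(1+\|v\|).
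\end{multline*}
We interpolate $\|v\|$ and $\|v\|_{1-s}$ between $\|v\|_1$ and the controlled norm $\|v\|_{-2}$. Then all terms on the right, except $\eb E(u)E(v)$, are bounded by a small multiple of $\mathcal D$ plus $k(t)$. By \eqref{mach}, the remaining term is $\lesssim\delta^2\mathcal D+E(u(0))e^{-ct/\eb}\mathcal F$. For small $\delta$ we conclude that
$$
\frac d{dt}\mathcal F+c\mathcal F\le CE(u(0))e^{-ct/\eb}\mathcal F+k(t).
$$
By \eqref{boot}, $\|\xi_u(0)\|_{E^{-1}_\eb}\lesssim N\|\zeta_u(0)\|\lesssim N^2$. Hence
$$
\eb E(u(0))\le\eb\|\xi_u(0)\|_{E^{-1}_\eb}\|\xi_u(0)\|_{E^1_\eb}\lesssim R.
$$
So the first term on the right contributes to the Gronwall factor on $[\tau,t]$ at most $\exp(CRe^{-c\tau})\le1+e^{CR}e^{-c\tau}$, which is a controlled function of $\tau$. Since $\mathcal F(0)\lesssim(R+R^2+\|g\|)^2$, the function $\mathcal F$ is controlled. Together with \eqref{H2}, this is \eqref{dis-X} for $\mathcal X=\mathcal E^1_\eb$.

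\subsection*{Step 7. Completion of the proof}
By \eqref{boot} and \eqref{loc}, the Galerkin approximations $\zeta_u$ are bounded in $X^s([0,T])$ for every $T$. They are also bounded in $X^1([0,T])$ if $\xi_u(0)\in E^0$. By the Arzel\`a-Ascoli theorem, a subsequence converges in $C([0,T];H_{1/2})$ for every $T$. Since $B:H_{1/2}\times H_{1/2}\to H_{-1}$ is bounded, the limit solves \eqref{eq}. It inherits the bounds in $X^s$ and $X^1$, as well as \eqref{dis-s} and \eqref{dis-X}, and it is unique by Step 1.

Finally, let $\xi_u(0)\in E^1$. Then the bilinear terms in \eqref{dt} are bounded in $\mathcal H$, so $\xi_v\in C([0,T];E^0)$ by the linear theory. By \eqref{eq}, $Au\in C([0,T];\mathcal H)$. The proof of the theorem is complete.
\end{proof}

Let us express the assumption in the usual norms.

\begin{corollary}\label{cor}
There are $C,c>0$, depending only on $\Omega$, such that each of the following conditions implies \eqref{hyp} with $s=3/4$:
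\begin{gather}
\sqrt\eb\,(\|\xi_u(0)\|_{E^0_\eb}+\|g\|)\le e^{-C(1+\|u_0\|+\|g\|)},\label{c1}\\
\eb\,(\|\xi_u(0)\|_{\mathcal E^1_\eb}+\|g\|)\le e^{-C(1+\|u_0\|+\|g\|)},\label{c2}\\
\|\xi_u(0)\|_{\mathcal E^1_\eb}+\|g\|\le c\log(1/\eb).\label{c3}
\end{gather}
\end{corollary}

\begin{proof}
Under \eqref{c1} or \eqref{c2} we have $\eb\|u_0'\|\le1$, so $\|\zeta_u(0)\|\le\|u_0\|+1$ by \eqref{zeta}. Take $\sigma=1$ or $\sigma=2$, respectively. Then
$$
\eb^{s/2}\|\zeta_u(0)\|_s\le(\eb^{\sigma/2}\|\zeta_u(0)\|_\sigma)^{s/\sigma}\|\zeta_u(0)\|^{1-s/\sigma}
$$
and $\eb^{s/2}\|g\|=(\eb^{\sigma/2}\|g\|)^{s/\sigma}\|g\|^{1-s/\sigma}$. This gives \eqref{hyp} if $C$ is large. Condition \eqref{c3} implies \eqref{c2} if $c$ is small.
\end{proof}

\section{Optimality and concluding remarks}\label{s5}
In this section we examine which parts of Theorem \ref{main} can still be improved.

\subsection{The power of $\eb$}
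The next proposition shows that the theorem becomes false, whatever the constants are, if $\eb^{s/2}$ in \eqref{hyp} is replaced by any $o(\eb^{s/2})$. The reason is that a flow faster than the wave speed $\eb^{-1/2}$ amplifies short waves.

\begin{proposition}\label{sharp}
Let $1/2<s<1$ and $g=0$. For every $K>0$ there is $R_K$ such that, for all sufficiently small $\eb$, some smooth compactly supported data satisfy
$$
\|\zeta_u(0)\|\le1,\qquad0<\|\zeta_u(0)\|_s\le R_K\eb^{-s/2},
$$
and the solution satisfies $\|\zeta_u(t)\|_s\ge K\|\zeta_u(0)\|_s$ at some time $t\le\eb$.
\end{proposition}

\begin{proof}
Let $M$ be large and $\nabla^\perp=(-\partial_2,\partial_1)$. We first find a real radial solution of $\Dt^2\psi+\Dt\psi=\Delta\psi$ on $\R^2$ with $C_0^\infty$ data, and numbers $T\le1$ and $p$, such that $W=\nabla^\perp\psi$ satisfies
\begin{equation}\label{ray}
\|\nabla\psi(0)\|+\|\Dt\psi(0)\|<\tfrac12,\qquad\int_0^TW^1(t,t,p)\,dt>M.
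\end{equation}
Consider the undamped waves $\psi=\int_0^\infty J_0(\kappa|x|)e^{-i\kappa t}\varphi(\kappa)\,d\kappa$, where $\varphi\in C_0^\infty(0,\infty)$. Their energy is a multiple of $\int\kappa|\varphi|^2d\kappa$. With $r=\sqrt{1+t^2}$,
$$
\int_0^\infty W^1(t,t,1)\,dt=\int_0^\infty\kappa\varphi\Phi\,d\kappa,\qquad\Phi(\kappa)=\int_0^\infty\frac{J_1(\kappa r)}re^{-i\kappa t}dt.
$$
Insert $J_1(z)=\sqrt{2/(\pi z)}\cos(z-3\pi/4)+O(z^{-3/2})$. We integrate by parts in the term with phase $r+t$ and substitute $z=r-t$ in the other one. As $\kappa\to\infty$, this gives
$$
\Phi(\kappa)=\frac{e^{-3\pi i/4}}{\sqrt{\pi\kappa}}\int_0^1\frac{e^{i\kappa z}\,dz}{\sqrt{z(1+z^2)}}+O(\kappa^{-3/2})=-\frac i\kappa+O(\kappa^{-3/2}).
$$
So $\int\kappa|\Phi|^2d\kappa=\infty$, and the integral along the ray is not bounded by the energy. Take the real or imaginary part with a suitable sign, truncate the time integral, and cut off the data far from the origin. We obtain \eqref{ray} for an undamped wave, with some finite $T$ and $p=1$. Both quantities in \eqref{ray} are invariant under the scaling $\psi(\lambda t,\lambda x)$, $T/\lambda$, $p/\lambda$, which turns the damping coefficient $1/\lambda$ into $1$. Taking $\lambda$ large and using continuous dependence on this coefficient, we get the required $\psi$.

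The field $W$ is circular, so $(W,\nabla)W$ is a gradient and $W$ solves \eqref{HNS} with $\eb=1$, $g=0$. We may assume that $0\in\Omega$. For small $\eb$, the field $\bar u=NW(N^2t,Nx)$ is compactly supported in $\Omega$ for $t\le\eb T$ and solves \eqref{eq}. By \eqref{zeta} and interpolation,
$$
\|\zeta_{\bar u}(0)\|<1/2,\qquad\|\zeta_{\bar u}(t)\|_s\le R_0N^s,\quad t\le\eb T,
$$
where $R_0$ depends only on $W$.

Let $a$ solve $2(\Dt+\partial_1)a=(W^1-1)a$, where $a(0)$ is smooth, is supported near the point $(0,p)$ and has $L^2$-norm $R_0$. If the support is small enough, \eqref{ray} gives $\|a(T)\|\ge e^{(M-1)/2}R_0$. Put
$$
W_\lambda=\lambda^{-1-s}\nabla^\perp\big(a\cos\lambda(x_1-t)\big),\qquad w_\lambda=NW_\lambda(N^2t,Nx).
$$
The equation for $a$ cancels the terms of order $\lambda^{1-s}$ in $(\Dt^2+\Dt-\Delta+(W,\nabla))W_\lambda$. Since $W_\lambda^1=O(\lambda^{-1-s})$, we also have $(W_\lambda,\nabla)(W+W_\lambda)=O(\lambda^{-s})$. Hence, for fixed $\eb$, the field $\bar u+w_\lambda$ solves \eqref{eq} with a force that tends to zero in $C([0,\eb T];\mathcal H)$ as $\lambda\to\infty$.

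For large $\lambda$ we have, with constants independent of $M$ and $\eb$,
$$
\|w_\lambda\|_\sigma\sim\|\zeta_{w_\lambda}\|_\sigma\sim N^\sigma\lambda^{\sigma-s}\|a\|\quad(\sigma=0,1),\qquad\|w_\lambda\|_2\lesssim N^2\lambda^{2-s}\|a\|.
$$
By interpolation, $\|\zeta_{w_\lambda}(t)\|_s\sim N^s\|a(N^2t)\|$. Let $u$ be the solution with $g=0$ and the same data as $\bar u+w_\lambda$. We cover $[0,\eb T]$ by intervals satisfying \eqref{time}, whose number is independent of $\lambda$. The Lipschitz dependence from Step 1 of Section \ref{s4} shows that $u$ exists on $[0,\eb T]$ for large $\lambda$, and that $\|\zeta_u-\zeta_{\bar u+w_\lambda}\|_s\to0$ there. Thus, for large $\lambda$,
$$
\|\zeta_u(0)\|\le1,\quad\|\zeta_u(0)\|_s\le CR_0N^s,\quad\|\zeta_u(\eb T)\|_s\ge(ce^{M/2}-2)R_0N^s.
$$
It remains to take $M$ large.
\end{proof}

\subsection{The dependence on the $L^2$-norm}
We do not claim that the exponential factors in \eqref{hyp} are optimal, and they are responsible for the logarithm in \eqref{c3}. Letting $\eb\to0$ in \eqref{dis-s} gives a bound for the classical Navier-Stokes system. So a version of Theorem \ref{main} with polynomial factors would imply a polynomial bound for the $H^s$-norm of 2D Navier-Stokes flows with no-slip conditions. We do not know whether such a bound holds.

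\subsection{Regularity below $H^{1/2}$}
For $s<1/2$ the space $H_s$ no longer retains the tangential boundary condition, but problem \eqref{eq} still makes sense. Our argument stops at $s=1/2$, and we make no claim of ill-posedness for $s\le1/2$.

\end{document}
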